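\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\title{An extension theorem for quasicocycles and its limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\mathrm d}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cD}{\mathcal D}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\begin{abstract}
Tao proved that a controlled quasimorphism on a subgroup extends to the whole group when the relative Cayley graph is hyperbolic, and asked about other coefficients and higher degrees. We answer both parts of this question. The theorem generalizes to quasicocycles with values in $L^\infty$ or in a finite-dimensional space, for any isometric action. It fails for every infinite-dimensional uniformly convex space and for $L^1$, even when the action is trivial and the Cayley graph is a quasi-tree. For Euclidean coefficients of dimension $m$, the optimal constant lies between multiples of $\sqrt{m/\log m}$ and $\sqrt m$.

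In each degree $k\ge2$, we construct a controlled quasi-invariant real cocycle, on a normal subgroup with free quotient, that does not extend to a quasicocycle.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group and $V$ a \emph{Banach $G$-module}, that is, a real Banach space on which $G$ acts by linear isometries. For a map $\varphi:G\to V$, put
\[\dd\varphi(g,h):=\varphi(g)+g\varphi(h)-\varphi(gh),\qquad D(\varphi):=\sup_{g,h\in G}\|\dd\varphi(g,h)\|.\]
If the \emph{defect} $D(\varphi)$ is finite, $\varphi$ is a \emph{quasicocycle}. If moreover the action is trivial, we call $\varphi$ a \emph{quasimorphism}. It is \emph{antisymmetric} if $\varphi(g^{-1})=-g^{-1}\varphi(g)$ for all $g$.

Quasicocycles are a main source of bounded cohomology classes, and a standard way to obtain them is by extension from a subgroup $K<G$. For hyperbolically embedded $K$, Hull and Osin \cite{HO13} constructed extensions with arbitrary coefficients, and Frigerio, Pozzetti, and Sisto \cite{FPS15} did so in every degree. For real quasimorphisms, Tao found a much more general condition, which also covers many normal subgroups. Fix a symmetric set $X$ such that $K\sqcup X$ generates $G$. Tao calls $\varphi$ \emph{$(G,X)$-controlled} if its total value around a loop of the Cayley graph $\Gamma(G,K\sqcup X)$ is bounded in terms of the length of the loop (see Definition \ref{DefContr}).

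\begin{thm}\cite[Theorem 1.3]{Tao25}\label{TaoThm}
If $\Gamma(G,K\sqcup X)$ is hyperbolic, then every antisymmetric $(G,X)$-controlled quasimorphism $K\to\R$ extends to a quasimorphism on $G$.
\end{thm}

The results of \cite{HO13,FPS15} led Tao to the following problem.

\begin{que}\cite[Question 1.8]{Tao25}\label{TaoQue}
Is there a version of Theorem \ref{TaoThm} for other coefficient modules, or in higher degrees?
\end{que}

Our first result is such a version. A Banach space is \emph{$\lambda$-injective} if it is the range of a projection of norm at most $\lambda$ in every Banach space containing it. The spaces $\R$, $\ell^\infty(S)$, and $L^\infty(\mu)$ are $1$-injective. All our measures are $\sigma$-finite.

\begin{thm}\label{MainThm}
Suppose that $\Gamma(G,K\sqcup X)$ is $\delta$-hyperbolic, and let $V$ be a Banach $G$-module of one of the following kinds:
\begin{enumerate}
\item $V$ is $1$-injective, the action is arbitrary, and $\lambda=1$;
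\item $V$ is $\lambda$-injective and the action is trivial;
\item $\dim V=m<\infty$, the action is arbitrary, and $\lambda=\sqrt m$.
\end{enumerate}
Then every $(G,X)$-controlled quasicocycle $\varphi:K\to V$ extends to a quasicocycle $\Phi:G\to V$, which is antisymmetric if $\varphi$ is. If the control is linear with constant $C_0$, then $D(\Phi)\le\lambda MC_0$, where $M=M(\delta)$.
\end{thm}

The case $V=\R$ is Theorem \ref{TaoThm}, together with the defect bound given in \cite{Tao25}. One might expect the same conclusion for all modules, or at least for unitary representations. Our second result shows that this is false, and that the factor $\sqrt m$ is optimal up to $\sqrt{\log m}$.

\begin{thm}\label{SharpThm}
There are absolute constants $c,\delta_0>0$ with the following property. For each space $V$ below, there are a countable group $K$, an HNN extension $G$ of $K$ with stable letter $s$, and an antisymmetric quasimorphism $\varphi:K\to V$, such that $\Gamma(G,K\sqcup\{s^{\pm1}\})$ is $\delta_0$-hyperbolic, $D(\varphi)\le1$, $\varphi$ is linearly controlled with constant $1$, and the following holds.
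\begin{enumerate}
\item If $V=\ell_2^m$ with $m$ large, then every extension of $\varphi$ to $G$ has defect at least $c\sqrt{m/\log m}$.
\item If $V$ contains uniformly complemented copies of all the spaces $\ell_2^m$, or of all the spaces $\ell_1^m$, then $\varphi$ does not extend to a quasimorphism $G\to V$.
\end{enumerate}
\end{thm}

Say that $V$ has the \emph{extension property} if controlled quasicocycles $K\to V$ extend to $G$ whenever $\Gamma(G,K\sqcup X)$ is hyperbolic, for every isometric linear action of $G$ on $V$. The two theorems decide this property for the coefficients most often used in bounded cohomology.

\begin{cor}\label{Classical}
An infinite-dimensional space $L^p(\mu)$, $1\le p\le\infty$, has the extension property if and only if $p=\infty$. A uniformly convex Banach space has the extension property if and only if it is finite-dimensional.
\end{cor}

There is also a consequence for real quasimorphisms. The extension of Hull and Osin depends linearly on $\varphi$, whereas Tao's is defined by an infimum. This nonlinearity cannot be avoided.

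\begin{cor}\label{NoLinear}
There are groups $K<G$, a vector space $\mathcal Q$ of real quasimorphisms on $K$, and a constant $M$, such that each $\varphi\in\mathcal Q$ satisfies the hypotheses of Theorem \ref{TaoThm} and has an extension of defect at most $MD(\varphi)$, but no linear extension operator $L$ on $\mathcal Q$ satisfies a bound $D(L\varphi)\le M'D(\varphi)$.
\end{cor}

In higher degrees the answer to Question \ref{TaoQue} is negative already for real coefficients. Tao showed that antisymmetric quasi-invariant quasimorphisms on a normal subgroup extend when the quotient is hyperbolic \cite[Corollary 1.5]{Tao25}. Even this special case has no higher analogue. The terms below are defined in Section \ref{SecHigher}.

\begin{thm}\label{HigherThm}
For every $k\ge2$, there are a finitely presented group $G=K\rtimes F_2$ and a real $k$-cocycle on $K$ that is $G$-quasi-invariant and linearly $(G,X)$-controlled, but does not extend to a $k$-quasicocycle on $G$. Here $X$ consists of a basis of $F_2$ and its inverses.
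\end{thm}

The proof of Theorem \ref{MainThm} uses the minimizing construction of \cite{Tao25}, which goes back to Epstein--Fujiwara \cite{EF97} and Neumann--Reeves \cite{NR97}. We run it for all linear functionals at once and then project equivariantly. Injective coefficients also appear in work of Milizia, Petrosyan, Sisto, and Vankov \cite{MPSV24}, who proved a non-equivariant vanishing theorem for the second $\ell^\infty$-cohomology of hyperbolic graphs. For graphs of groups, the real-valued problem is closely related, through Bavard duality, to the formula of Chen and Heuer \cite{CH19} for the stable commutator length of elliptic chains. The central extensions of Frigerio--Sisto \cite{FS23} and Ascari--Milizia \cite{AM22} show that linear control alone, without hyperbolicity, does not suffice.

The main new ingredient is Lemma \ref{Merge}, which forces defects arising at different scales to add up. We use it on a quasimorphism whose defect vectors are sums of at most $N$ orthogonal unit vectors. In any extension, the $N$ scales contribute in a common direction, so the defect grows from $\sqrt N$ to order $N$.

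We do not close the logarithmic gap between Theorems \ref{MainThm}(3) and \ref{SharpThm}(1), and we leave the following open.

\begin{que}
Is every Banach space with the extension property $\lambda$-injective for some $\lambda$?
\end{que}

\subsection*{Structure of the paper}
Section \ref{SecPre} collects facts on quasimorphisms and Banach spaces. Controlled quasicocycles are defined in Section \ref{SecContr}, and Theorem \ref{MainThm} is proved in Section \ref{SecMain}. Section \ref{SecSharp} contains the proofs of Theorem \ref{SharpThm} and the two corollaries. Section \ref{SecHigher} treats higher degrees.

\section{Preliminaries}\label{SecPre}

\subsection{Quasimorphisms}
In this subsection all actions are trivial. A quasimorphism $\varphi:H\to V$ has a \emph{homogenization} $\bar\varphi(g):=\lim_i\varphi(g^i)/i$. The limit exists because $\|\varphi(g^{ij})/ij-\varphi(g^i)/i\|\le D(\varphi)/i$. We have $\|\bar\varphi-\varphi\|\le D(\varphi)$, and hence $D(\bar\varphi)\le4D(\varphi)$. A homogeneous quasimorphism is invariant under conjugation and additive on commuting elements. This follows from the real case \cite{Cal09} by applying linear functionals.

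We write $\Delta(\varphi,H):=\{\dd\varphi(g,h)\mid g,h\in H\}$. Given antisymmetric quasimorphisms $\varphi_i:H_i\to V$, their \emph{sum} on $H_1\times H_2$ is $(h_1,h_2)\mapsto\varphi_1(h_1)+\varphi_2(h_2)$. Their \emph{split sum} on the free product $*_iH_i$, as in Rolli \cite{Rol13}, adds the values of the $\varphi_i$ on the syllables of the normal form. Both are antisymmetric.

\begin{lem}\label{Sums}
The sum satisfies $\Delta(\varphi,H_1\times H_2)=\Delta(\varphi_1,H_1)+\Delta(\varphi_2,H_2)$. The split sum satisfies $\Delta(\varphi,*_iH_i)=\bigcup_i\Delta(\varphi_i,H_i)$.
\end{lem}

\begin{proof}
The first statement is immediate. When two normal forms are multiplied, the syllables that cancel contribute nothing by antisymmetry, and at most one further pair of syllables merges. As $0\in\Delta(\varphi_i,H_i)$, the second statement follows.
\end{proof}

\subsection{Banach spaces}
We say that $V$ contains \emph{uniformly complemented copies} of spaces $V_1,V_2,\dots$ if, for some $\lambda$, each $V_i$ is $\lambda$-isomorphic to the range of a projection of norm at most $\lambda$ on $V$. For example, an infinite-dimensional $L^1(\mu)$ contains uniformly complemented copies of all $\ell_1^m$, spanned by indicators of disjoint sets. We use four classical results. For the first two, see \cite{AK06}.

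\begin{itemize}
\item[(B1)] (Goodner, Nachbin, Kelley) A $1$-injective space is isometric to $C(\Omega)$ for an extremally disconnected compact Hausdorff space $\Omega$.
\item[(B2)] (Kadets--Snobar) A space of dimension $m$ is $\sqrt m$-injective.
\item[(B3)] \cite{FT79,Pis82} An infinite-dimensional Banach space of nontrivial type, in particular a uniformly convex one, contains uniformly complemented copies of all $\ell_2^m$.
\item[(B4)] \cite{JL84} For a finite subset $Z$ of a Euclidean space with $|Z|\ge2$, there is a linear map $T$ to $\ell_2^m$, with $m=O(\log|Z|)$, such that $\|z\|\le\|Tz\|\le2\|z\|$ for all $z\in Z$.
\end{itemize}

For $\Omega$ as in (B1), every Borel set differs from a clopen set by a meagre set. Hence every bounded Borel function on $\Omega$ agrees, off a meagre set, with a unique continuous function. By the Baire category theorem, passing to this \emph{continuous representative} is a linear map of norm one.

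\section{Controlled quasicocycles}\label{SecContr}

Let $V$ be a Banach $G$-module and $\varphi:K\to V$ a quasicocycle. Set $\varphi(x):=0$ for each letter $x\in X$. For a word $w=s_1\cdots s_l$ on $K\sqcup X$, let $\bar w$ be the inverse word, and put
\[\tilde\varphi(w):=\sum_{i=1}^l s_1\cdots s_{i-1}\varphi(s_i).\]

\begin{defn}\label{DefContr}
We call $\varphi$ \emph{$(G,X)$-controlled} if there is a function $f$ such that $\|\tilde\varphi(w)\|\le f(l)$ for every word $w=_G1$ of length at most $l$. It is \emph{linearly controlled with constant} $C_0>0$ if we can take $f(l)=C_0l$.
\end{defn}

For antisymmetric real quasimorphisms, \cite[Definition 3.1]{Tao25} uses instead the value of $\varphi$ on the product of the $K$-letters of $w$. The two quantities differ by at most $lD(\varphi)$, so the two notions of control agree. Linear control with constant $C_0$ in the sense of \cite{Tao25} implies linear control with constant $2C_0+D(\varphi)$ in ours.

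The next lemma extends \cite[Corollary 3.8]{Tao25} to all modules.

\begin{lem}\label{Linear}
If $\Gamma(G,K\sqcup X)$ is $\delta$-hyperbolic, then a controlled quasicocycle is linearly controlled.
\end{lem}

\begin{proof}
Let $r=\lceil8\delta\rceil+2$. A nonconstant $(r-1)$-local geodesic is not closed \cite[III.H.1.14]{BH99}. So a nonempty word $w=_G1$ can be written as $w_1pw_2$, where $p$ has length at most $r$ and $p=_Gq$ for a shorter word $q$. The difference
\[\tilde\varphi(w)-\tilde\varphi(w_1qw_2)=w_1\big(\tilde\varphi(p\bar q)-\tilde\varphi(q\bar q)\big)\]
has norm at most $2f(2r)$. Now induct on the length of $w$.
\end{proof}

Our examples will be controlled for the following reason.

\begin{lem}\label{HNN}
Let $\iota:C\to C'$ be an isomorphism between subgroups of $K$, let $G=\langle K,s\mid s^{-1}cs=\iota(c),\ c\in C\rangle$, and let $X=\{s^{\pm1}\}$. Then $\Gamma(G,K\sqcup X)$ is $\delta_0$-hyperbolic for an absolute constant $\delta_0$. An antisymmetric quasimorphism $\varphi:K\to V$ with $\varphi\circ\iota=\varphi|_C$ and $D(\varphi)\le C_0$ is linearly controlled with constant $C_0$.
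\end{lem}

\begin{proof}
The map $g\mapsto gK$ is a quasi-isometry to the Bass--Serre tree, with absolute constants. By Britton's lemma, a word $w=_G1$ can be reduced to the empty word by the following moves: merge two adjacent $K$-letters; replace $s^{-1}cs$ by $\iota(c)$, or $s\iota(c)s^{-1}$ by $c$; delete $1$, $ss^{-1}$, or $s^{-1}s$. Each move shortens the word. The first changes $\tilde\varphi$ by at most $D(\varphi)$, and the others preserve it.
\end{proof}

\section{Extending controlled quasicocycles}\label{SecMain}

In this section $\Gamma=\Gamma(G,K\sqcup X)$ is $\delta$-hyperbolic, and $\varphi:K\to V$ is controlled. By Lemma \ref{Linear} and rescaling, we may assume that the control is linear with constant $1$.

Let $\mathcal B$ be the closed unit ball of $V^*$ with the weak$^*$ topology, and let $W$ be the space of bounded Borel functions on $\mathcal B$ with the supremum norm. The dual action of $G$ on $\mathcal B$ makes $W$ a Banach $G$-module, and evaluation embeds $V$ in $W$ isometrically and equivariantly. We first construct an extension with values in $W$. This step works for every $V$.

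\subsection{Minimal paths}
For an edge path $\gamma$ with initial vertex $g$ and label $w$, let $l(\gamma)$ be its length and $\bar\gamma$ its reverse, and put $\alpha(\gamma):=g\tilde\varphi(w)$. Then $\alpha$ is equivariant and additive under concatenation, and $\|\alpha(\gamma)\|\le l(\gamma)$ when $\gamma$ is closed. For $\xi\in\mathcal B$ and $a,b\in G$, define
\[c_\xi(\gamma):=\xi(\alpha(\gamma))+2l(\gamma),\qquad\rho_\xi(a,b):=\inf\{c_\xi(\gamma)\mid\gamma\text{ goes from $a$ to $b$}\}.\]
A path from $a$ to $b$ is \emph{$\xi$-minimal} if its cost $c_\xi$ is at most $\rho_\xi(a,b)+1$.

\begin{lem}\label{Paths}
The function $\rho_\xi$ is finite and satisfies the triangle inequality. Moreover:
\begin{enumerate}
\item $|\rho_\xi(a,b)-\xi(\alpha(\gamma))|\le3l(\gamma)$ for every path $\gamma$ from $a$ to $b$;
\item $0\le\rho_\xi(a,b)+\rho_\xi(b,a)\le6\dist(a,b)$;
\item a subpath from $a$ to $b$ of a $\xi$-minimal path has length at most $5\dist(a,b)+1$.
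\end{enumerate}
\end{lem}

\begin{proof}
If $\gamma$ and $\gamma'$ go from $a$ to $b$, then $\alpha(\gamma')-\alpha(\gamma)=\alpha(\gamma'\bar\gamma)-\alpha(\gamma\bar\gamma)$ has norm at most $l(\gamma')+3l(\gamma)$. Therefore
\begin{equation}\label{Cost}
c_\xi(\gamma')\ge\xi(\alpha(\gamma))+l(\gamma')-3l(\gamma)=c_\xi(\gamma)+l(\gamma')-5l(\gamma).
\end{equation}
This gives finiteness and (1). The triangle inequality follows by concatenation. A closed path of length $l$ has cost between $l$ and $3l$, which gives (2). Finally, let $\gamma'$ be a subpath of a $\xi$-minimal path, and let $\gamma$ be a geodesic with the same endpoints. Then $c_\xi(\gamma')\le c_\xi(\gamma)+1$, and \eqref{Cost} gives (3).
\end{proof}

\begin{prop}\label{BorelExt}
There is a quasicocycle $\Phi:G\to W$ that extends $\varphi$ and has defect at most $M(\delta)$. It is antisymmetric if $\varphi$ is.
\end{prop}

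\begin{proof}
The function $\xi\mapsto\rho_\xi(a,b)$ is upper semicontinuous, and it is bounded by Lemma \ref{Paths}(1). So
\[\Psi(a,b)(\xi):=\tfrac12\big(\rho_\xi(a,b)-\rho_\xi(b,a)\big)\]
defines an equivariant map $\Psi:G\times G\to W$ with $\Psi(b,a)=-\Psi(a,b)$.

By Lemma \ref{Paths}(3) and the Morse lemma, there is $R=R(\delta)$ with the following property. For any vertices $a_1,a_2,a_3$ there is a vertex $o$ such that, for all $\xi$ and all $i\ne j$, each $\xi$-minimal path from $a_i$ to $a_j$ has a vertex $p$ with $\dist(p,o)\le R$. Lemma \ref{Paths}(2) then gives
\[\rho_\xi(a_i,a_j)\le\rho_\xi(a_i,o)+\rho_\xi(o,a_j)\le\rho_\xi(a_i,p)+\rho_\xi(p,a_j)+6R\le\rho_\xi(a_i,a_j)+6R+1.\]
Hence $\|\Psi(a_i,a_j)-\Psi(a_i,o)-\Psi(o,a_j)\|\le3R+\frac12$. Summing around the triangle, the terms involving $o$ cancel. So $\Phi_0(g):=\Psi(1,g)$ is an antisymmetric quasicocycle of defect at most $9R+2$.

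Let $k\in K$, and let $e$ be the edge from $1$ to $k$ labeled $k$. Then $\alpha(e)=\varphi(k)$ and $\|\alpha(e)+\alpha(\bar e)\|\le2$. By Lemma \ref{Paths}(1), $\|\Phi_0(k)-\varphi(k)\|\le4$. Let $\Phi$ equal $\varphi$ on $K$ and $\Phi_0$ elsewhere. Then $D(\Phi)\le9R+14$.
\end{proof}

\subsection{Equivariant projections}

\begin{proof}[Proof of Theorem \ref{MainThm}]
By Proposition \ref{BorelExt}, it suffices to find an equivariant linear projection $W\to V$ of norm at most $\lambda$.

(1) Write $V=C(\Omega)$ as in (B1). The extreme points of $\mathcal B$ are the signed point masses. They form a $G$-invariant set $\Omega'\cong\Omega\times\{\pm1\}$, which is compact and extremally disconnected. Restriction identifies $V$ with the odd continuous functions on $\Omega'$. Given an element of $W$, restrict it to $\Omega'$, take its continuous representative, and take the odd part. This is a projection of norm one. It is equivariant because homeomorphisms preserve meagre sets.

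(2) The action on $W$ is trivial, so any projection of norm at most $\lambda$ will do.

(3) By (B2), there is a projection $C(\mathcal B)\to V$ of norm at most $\sqrt m$. Average it over the compact group of linear isometries of $V$. The resulting projection is integration against an equivariant $V$-valued measure on $\mathcal B$. So it extends equivariantly to $W$, with the same norm.
\end{proof}

The proof never used the convention $\varphi|_X=0$. Thus, for $\Gamma$ and $V$ as in Theorem \ref{MainThm}, a quasicocycle on $K$ extends to $G$ \emph{if and only if} it becomes controlled after some choice of values on $X$. For the converse, use the values of an extension.

Cases (1) and (2) cannot be merged into one: the next example has coefficients isomorphic to $\ell^\infty$.

\begin{ex}
Let $G=F_2*\langle s\rangle$ act on $V=\ell^\infty(F_2)/\R$ through the retraction $\pi:G\to F_2$ that kills $s$. Let $h:F_2\to\R$ be a homogeneous quasimorphism that is not a homomorphism \cite{Bro81}. Then $b(g):=g\cdot h-h$ is a bounded cocycle $F_2\to V$. On $K=*_{j\in\Z}\,s^jF_2s^{-j}$, define a cocycle by $\varphi(s^jgs^{-j})=jb(g)$. It satisfies $\varphi(s^jks^{-j})=\varphi(k)+jb(\pi(k))$. So it is controlled for $X=\{s^{\pm1}\}$, with $f(l)=l^2\sup\|b\|$, and $\Gamma$ is a quasi-line.

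If $\Phi$ were an extension, then $jb(g)$ would be uniformly close to $\Phi(s^j)-g\Phi(s^j)$. Then $h+\Phi(s^j)/j$, normalized to vanish at $1$, would be a quasimorphism of defect $O(1/j)$ with homogenization $h$. This forces $D(h)=0$, a contradiction.
\end{ex}

\section{Non-extendable quasimorphisms}\label{SecSharp}

All actions in this section are trivial. Let $I=\{0,1\}^n$. A \emph{$j$-edge} is a pair $(x,y)\in I^2$ with $x_j=0$, $y_j=1$, and $x_i=y_i$ for $i\ne j$. For a function $F$ on $I$, let $\partial_jF$ be the average of $F(y)-F(x)$ over all $j$-edges. This is twice the Fourier coefficient of $F$ at the character $2x_j-1$. If $F$ takes values in a Hilbert space, Bessel's inequality therefore gives
\begin{equation}\label{Bessel}
\frac1n\sum_{j=1}^n\|\partial_jF\|\le\frac2{\sqrt n}\max_{x\in I}\|F(x)\|.
\end{equation}

\subsection{Auxiliary lemmata}
Let $\Phi$ be a homogeneous quasimorphism of defect $D$, with values in a finite-dimensional normed space $V$. For a subgroup $H$ of its domain, let $\cD(H)$ be the closed convex hull of $\Delta(\Phi,H)$. This set lies in the ball of radius $D$, and it does not change when $H$ is conjugated. All random variables below take finitely many values.

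\begin{lem}\label{Stationary}
For $v\in\cD(H)$ and $\epsilon>0$, there is a random pair $(\zeta,\zeta')\in H^2$ such that $\zeta$ and $\zeta'$ have the same distribution and $\|\E\Phi(\zeta'\zeta^{-1})-v\|<\epsilon$.
\end{lem}

\begin{proof}
By taking mixtures, we may assume that $v=\Phi(a)+\Phi(b)-\Phi(ab)$. Put $z_i=(ab)^ia^{-i}$ for $0\le i\le L$, and let $(\zeta,\zeta')=(z_i,z_{i+1})$, where $i$ is uniform modulo $L+1$. For $i<L$, the element $z_{i+1}z_i^{-1}$ is conjugate to $b$. The remaining value $\Phi(z_0z_L^{-1})$ is within $D$ of $L\Phi(a)-L\Phi(ab)$. So the expectation tends to $v$ as $L\to\infty$.
\end{proof}

\begin{lem}\label{Merge}
Let $H_1,\dots,H_n$ be subgroups of $H$, and let $g_x\in H$ for $x\in I$. Suppose that $g_x^{-1}g_y$ centralizes $H_j,\dots,H_n$ whenever $(x,y)$ is a $j$-edge. Then there is $F:I\to V$ such that $\|F(x)-\Phi(g_x)\|\le D$ for all $x$, and
\[\cD(H_j)+\Phi(g_x^{-1}g_y)-\big(F(y)-F(x)\big)\subset\cD(H)\]
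for every $j$ and every $j$-edge $(x,y)$.
\end{lem}

\begin{proof}
The functions $F$ satisfying the first condition form a compact set, and $\cD(H)$ is closed. So it suffices to obtain the inclusions up to an error $\epsilon$, for finitely many vectors $v_i\in\cD(H_{j_i})$, $1\le i\le p$. Order these so that $j_1\ge\dots\ge j_p$.

Choose mutually independent pairs $(\zeta_i,\zeta_i')\in H_{j_i}^2$ for the vectors $v_i$, using Lemma \ref{Stationary}. Let $\zeta=\zeta_1\cdots\zeta_p$, and let $\zeta^{(i)}$ be the same product with $\zeta_i'$ in place of $\zeta_i$. Then $\zeta^{(i)}$ and $\zeta$ have the same distribution. Define
\[F(x):=\E\big[\Phi(g_x\zeta)-\Phi(\zeta)\big],\]
so that $\|F(x)-\Phi(g_x)\|\le D$.

Let $(x,y)$ be a $j_i$-edge and $h=g_x^{-1}g_y$. Put $a=g_x\zeta$ and $b=\zeta^{-1}h\zeta^{(i)}$, so that $ab=g_y\zeta^{(i)}$. The element
\[\zeta^{(i)}\zeta^{-1}=(\zeta_1\cdots\zeta_{i-1})\,\zeta_i'\zeta_i^{-1}\,(\zeta_1\cdots\zeta_{i-1})^{-1}\]
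lies in $\langle H_{j_i},\dots,H_n\rangle$, so it commutes with $h$. Since $b$ is conjugate to $h\zeta^{(i)}\zeta^{-1}$, we have $\Phi(b)=\Phi(h)+\Phi(\zeta_i'\zeta_i^{-1})$. Therefore $\cD(H)$ contains
\[\E\,\dd\Phi(a,b)=\E\Phi(\zeta_i'\zeta_i^{-1})+\Phi(h)+F(x)-F(y),\]
and the first term on the right is within $\epsilon$ of $v_i$.
\end{proof}

Our building block is a counting quasimorphism in the style of Brooks \cite{Bro81}. Let $e_1,\dots,e_n$ be the standard basis of $\R^n$. For distinct $x,y\in I$, put $\beta(x,y):=(y_j-x_j)e_j$, where $j$ is the largest index with $x_j\ne y_j$. Let $E$ be the free group with basis $\{g_x\mid x\in I\}$. Define $\psi(g)\in\R^n$ as the sum of $\beta(x,y)$ over all occurrences of subwords $g_x^{-1}g_y$ in the reduced word of $g$. Since $\beta(y,x)=-\beta(x,y)$, the map $\psi$ is antisymmetric.

Write $x\sim_jy$ if $x_i=y_i$ for all $i>j$, and let $E_j:=\langle g_x^{-1}g_y\mid x\sim_jy\rangle$. Then $E_1\le\dots\le E_n$. As $\sim_j$ is an equivalence relation, the reduced words in $E_j$ are those of the form $g_{x^1}^{-1}g_{y^1}\cdots g_{x^l}^{-1}g_{y^l}$ with $x^i\sim_jy^i$ for all $i$. The point of the next lemma is that the defects on $E_j$ do not involve $e_j$.

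\begin{lem}\label{Block}
We have
\[\Delta(\psi,E)\subset\{0,\pm e_1,\dots,\pm e_n\},\qquad\Delta(\psi,E_j)\subset\{0,\pm e_1,\dots,\pm e_{j-1}\}.\]
Moreover, $\bar\psi(g_x)=0$ for all $x$, and $\bar\psi(g_x^{-1}g_y)=e_j$ for every $j$-edge $(x,y)$.
\end{lem}

\begin{proof}
Write $g=g'u$, $h=u^{-1}h'$, and $gh=g'h'$ as reduced products. Consider the first letters of $g'^{-1}$, $u$, and $h'$; those that exist are distinct. Only subwords crossing the three junctions contribute to $\dd\psi(g,h)$. If at most one of the three letters is a positive generator, then $\dd\psi(g,h)=0$. If exactly two are, say $g_x$ and $g_y$, then $\dd\psi(g,h)=\pm\beta(x,y)$. If the letters are $g_x,g_y,g_z$, then
\[\dd\psi(g,h)=\beta(x,y)+\beta(y,z)+\beta(z,x).\]
In this case, let $i$ be the largest index at which $x,y,z$ do not all agree. After a cyclic permutation, $x_i=y_i\ne z_i$. The last two terms cancel, and $\beta(x,y)=\pm e_{i'}$ with $i'<i$. This proves the first inclusion.

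Now let $g,h\in E_j$. If $u$ has even length, then none of the three letters is positive. If $u$ has odd length, then they are $g_x,g_y,g_z$ with $x\sim_jy\sim_jz$, so $i'<i\le j$. This proves the second inclusion. The last statement follows by evaluating $\psi$ on powers.
\end{proof}

\subsection{The construction}
Fix $n,N\ge2$. Let $\Theta=\{1,\dots,n\}^N$, and let $(e_\theta)_{\theta\in\Theta}$ be the standard basis of the Euclidean space $\R^\Theta$. The \emph{$r$-line} through $\theta$ is
\[B_r(\theta):=\{\sigma\in\Theta\mid\sigma_i=\theta_i\text{ for all }i\ne r\}.\]
For each $r$-line $B$, take a copy $E_B$ of $E$, with subgroups $E_{B,j}$. Equip it with a copy of $\psi$ taking values in $\R^\Theta$, where $e_j$ is replaced by $e_\theta$ for the point $\theta\in B$ with $\theta_r=j$.

We define groups $C_B$ by descending induction on $r$. For an $N$-line, put $C_B=1$. Once $C_B$ is defined for all $r$-lines, put
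\[A_B:=E_B\times C_B,\qquad A_{r,\theta}:=E_{B,\theta_r}\times C_B\le A_B\quad\text{for }B=B_r(\theta).\]
If $r\ge2$, let $A'_{r,\theta}$ be a new copy of $A_{r,\theta}$, and for each $(r-1)$-line $B'$ put
\[C_{B'}:=\mathop{*}_{\theta\in B'}A'_{r,\theta}.\]
Finally, let $U$ be the free group on symbols $u_{r,\theta}$, for $2\le r\le N$ and $\theta\in\Theta$. Let $K$ be the free product of $U$ and of the groups $A_B$ over all lines $B$.

Each of these groups carries an antisymmetric quasimorphism to $\R^\Theta$, always denoted by $\varphi$. We take $\psi$ on $E_B$, zero on $U$, restrictions on subgroups and their copies, sums on direct products, and split sums on free products.

Let $C\le K$ be generated by the subgroups $u_{r,\theta}A_{r,\theta}u_{r,\theta}^{-1}$ with $r\ge2$, and let $C'\le K$ be generated by the subgroups $A'_{r,\theta}$. By the normal form theorem, each of $C$ and $C'$ is the free product of the listed subgroups, and on each, $\varphi$ is the split sum of its restrictions to them. Hence $u_{r,\theta}au_{r,\theta}^{-1}\mapsto a'$, where $a'$ is the copy of $a\in A_{r,\theta}$, defines an isomorphism $\iota:C\to C'$ with $\varphi\circ\iota=\varphi|_C$. Let $G$ be the HNN extension of Lemma \ref{HNN}.

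\begin{lem}\label{SmallDefect}
The set $\Delta(\varphi,K)$ has at most $(4n^3)^N$ elements, and each has norm at most $\sqrt N$.
\end{lem}

\begin{proof}
We claim that for an $r$-line $B$, the set $\Delta(\varphi,C_B)$ has at most $(2n^2)^{N-r}$ elements, and each is a signed sum of at most $N-r$ distinct vectors $e_\sigma$, where every $\sigma$ differs from the points of $B$ in some coordinate greater than $r$.

This is clear for $r=N$. Assume it for $r$, and let $B'$ be an $(r-1)$-line. By Lemmas \ref{Sums} and \ref{Block}, an element of $\Delta(\varphi,C_{B'})$ has the form $v$ or $v\pm e_\sigma$, where
\[\theta\in B',\qquad v\in\Delta(\varphi,C_{B_r(\theta)}),\qquad\sigma\in B_r(\theta),\quad\sigma_r<\theta_r.\]
The new index $\sigma$ differs from the points of $B'$ in coordinate $r$, and agrees with them in all later coordinates. The indices occurring in $v$ differ from them in a later coordinate, so they are distinct from $\sigma$. There are at most $2n^2$ choices for $\theta$ and the new term. The claim follows.

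By Lemma \ref{Sums}, $\Delta(\varphi,K)$ is the union of the sets $\Delta(\varphi,E_B)+\Delta(\varphi,C_B)$. So its elements are signed sums of at most $N$ distinct basis vectors. Their number is at most $Nn^{N-1}(2n+1)(2n^2)^{N-1}\le(4n^3)^N$.
\end{proof}

\begin{prop}\label{Obstruction}
Let $T:\R^\Theta\to V$ be a linear map to a finite-dimensional normed space. Let $\Phi:G\to V$ be a quasimorphism extending $T\circ\varphi$, and put $D=D(\bar\Phi)$. Then there are functions $F_B:I\to V$, one for each line $B$, with $\max\|F_B\|\le D$ and the following property. For every $\theta\in\Theta$ and every choice of a $\theta_r$-edge $(x^r,y^r)$ for each $r$,
\begin{equation}\label{Key}
\Big\|N\,Te_\theta-\sum_{r=1}^N\big(F_{B_r(\theta)}(y^r)-F_{B_r(\theta)}(x^r)\big)\Big\|\le D.
\end{equation}
\end{prop}

\begin{proof}
Put $t_{r,\theta}=u_{r,\theta}^{-1}s$, so that $A_{r,\theta}=t_{r,\theta}A'_{r,\theta}t_{r,\theta}^{-1}$. Define subgroups of $G$ by ascending induction on $r$. Start with $H_{1,\theta}=1$, and put
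\[H_B:=\langle E_B,\ H_{r,\theta}\ (\theta\in B)\rangle\quad\text{for an $r$-line $B$},\qquad H_{r+1,\theta}:=t_{r+1,\theta}H_{B_r(\theta)}t_{r+1,\theta}^{-1}.\]

We claim that $A_{r,\theta}$ centralizes $H_{r,\theta}$. This is trivial for $r=1$. Suppose it holds for $r$, and let $B=B_r(\theta)$. The group $C_B$ commutes with $E_B$ and lies in $A_{r,\sigma}$ for every $\sigma\in B$. So it centralizes $H_B$. Since $A'_{r+1,\theta}\le C_B$, conjugating by $t_{r+1,\theta}$ proves the claim for $r+1$.

Let $B$ be an $r$-line, and order the groups $H_{r,\sigma}$, $\sigma\in B$, by $\sigma_r$. If $(x,y)$ is a $j$-edge, then $g_x^{-1}g_y\in E_{B,j}\le A_{r,\sigma}$ whenever $\sigma_r\ge j$. So Lemma \ref{Merge} applies to $\bar\Phi$, these subgroups of $H_B$, and the basis of $E_B$. Let $F_B$ be the resulting function. By Lemma \ref{Block}, $\max\|F_B\|\le D$, and for $\theta\in B$ and each $\theta_r$-edge $(x,y)$,
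\[\cD(H_{r,\theta})+Te_\theta-\big(F_B(y)-F_B(x)\big)\subset\cD(H_B).\]
We have $\cD(H_{1,\theta})=\{0\}$ and $\cD(H_{r+1,\theta})=\cD(H_{B_r(\theta)})$. Applying the inclusion for $r=1,\dots,N$ shows that the vector in \eqref{Key} lies in $\cD(H_{B_N(\theta)})$. Hence its norm is at most $D$.
\end{proof}

\subsection{Lower bounds for the defect}

\begin{proof}[Proof of Theorem \ref{SharpThm}(1)]
Take $n=4N^2$. Apply (B4) to the set $\Delta(\varphi,K)\cup\{e_\theta\mid\theta\in\Theta\}$. By Lemma \ref{SmallDefect}, we obtain $T:\R^\Theta\to\ell_2^{m}$ with $m=O(N\log N)$, such that $D(T\circ\varphi)\le2\sqrt N$ and $\|Te_\theta\|\ge1$ for all $\theta$.

Let $\Phi$ be a quasimorphism extending $T\circ\varphi$, and let $D=D(\bar\Phi)$. Averaging \eqref{Key} over the edges gives
\[N\le D+\sum_{r=1}^N\|\partial_{\theta_r}F_{B_r(\theta)}\|.\]
Now average over $\theta$, using \eqref{Bessel} on each line. We get $N\le D+2ND/\sqrt n=2D$, so $D(\Phi)\ge N/8$.

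Thus $T\circ\varphi/(2\sqrt N)$ has defect at most $1$, is linearly controlled with constant $1$ by Lemma \ref{HNN}, and has no extension of defect less than $\sqrt N/16$. For a given large $m$, we may take $N$ to be a small constant times $m/\log m$.
\end{proof}

Inequality \eqref{Bessel} fails in $\ell_1$, so there we need a truncation argument.

\begin{lem}\label{Lone}
For every $N\ge2$, there are $n$, $m$, and a linear map $T:\R^\Theta\to\ell_1^m$ such that $D(T\circ\varphi)\le\sqrt N$ and every extension of $T\circ\varphi$ to $G$ has defect at least $N/8$.
\end{lem}

\begin{proof}
Choose $L$ with $\sum_{t=1}^L1/t>12N^2$, and put $n=64L^2$. Let $V=L^1(\{\pm1\}^\Theta)$ for the uniform probability measure; this space is isometric to some $\ell_1^m$. Let $Te_\theta$ be the coordinate function $\omega\mapsto\omega_\theta$. Then $\|T\|\le1$, so $D(T\circ\varphi)\le\sqrt N$.

Suppose that an extension $\Phi$ has $D:=D(\bar\Phi)<N/2$, and take the functions $F_B$ of Proposition \ref{Obstruction}. Choose $\theta$ and $\omega$ uniformly and independently, and then choose each $\theta_r$-edge $(x^r,y^r)$ uniformly, independently of $\omega$. Put
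\[f_r=F_{B_r(\theta)}(x^r)(\omega),\qquad f_r'=F_{B_r(\theta)}(y^r)(\omega),\qquad Z=\max_r\max\{|f_r|,|f_r'|\}.\]
Then $\sum_{t\ge1}\mathbb P(Z>t)\le\E Z\le2ND\le N^2$. By the choice of $L$, some integer $1\le t\le L$ satisfies $t\,\mathbb P(Z>t)\le1/12$. Let $\tau:\R\to[-t,t]$ be the nearest point map, and put
\[S=N\omega_\theta-\sum_{r=1}^N\big(\tau(f_r')-\tau(f_r)\big).\]
We always have $|S|\le3Nt$, and the truncation has no effect when $Z\le t$. So \eqref{Key} gives $\E|S|\le D+N/4<3N/4$.

On the other hand, average $S$ over the edges first, and apply \eqref{Bessel} to the real functions $x\mapsto\tau(F_B(x)(\omega))$. This gives $\E|S|\ge N-2Nt/\sqrt n\ge3N/4$, a contradiction. Hence $D(\Phi)\ge D(\bar\Phi)/4\ge N/8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{SharpThm}(2)]
By part (1) or Lemma \ref{Lone}, there are uniformly bounded projections $P_i$ of $V$ onto finite-dimensional subspaces $V_i$, and examples
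\[K_i<G_i,\qquad\iota_i:C_i\to C_i',\qquad\varphi_i:K_i\to V_i\]
of the above form, such that $D(\varphi_i)\le1$ and every $V_i$-valued extension of $\varphi_i$ to $G_i$ has defect at least $i$.

Let $K=*_iK_i$, let $\varphi$ be the split sum of the $\varphi_i$, and let $G$ be the HNN extension defined by $\iota=*_i\iota_i$ on $C=*_iC_i$. Then $\varphi\circ\iota=\varphi|_C$ and $D(\varphi)\le1$, so Lemma \ref{HNN} applies. For each $i$ there is a homomorphism $G_i\to G$ that is the identity on $K_i$. If a quasimorphism $\Phi$ extended $\varphi$, then the pullback of $P_i\circ\Phi$ to $G_i$ would extend $\varphi_i$. This gives $i\le\|P_i\|D(\Phi)$ for all $i$, which is impossible.
\end{proof}

Corollary \ref{Classical} follows from Theorems \ref{MainThm} and \ref{SharpThm}(2), together with (B3) and the remark on $L^1$ in Section \ref{SecPre}.

\begin{proof}[Proof of Corollary \ref{NoLinear}]
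Use the last construction with $V=\ell_2$. Let $\mathcal Q$ consist of the antisymmetric real quasimorphisms $\chi$ on $K$ with $\chi\circ\iota=\chi|_C$. By Lemma \ref{HNN} and Theorem \ref{MainThm}, each has an extension of defect at most $MD(\chi)$. (If $D(\chi)=0$, it extends to a homomorphism.)

Suppose that $L$ is a linear extension operator with $D(L\chi)\le M'D(\chi)$. Define $\Phi_i:G\to V_i$ by $\xi\circ\Phi_i=L(\xi\circ P_i\circ\varphi)$ for all $\xi\in V_i^*$. Then $\Phi_i$ agrees with $\varphi_i$ on $K_i$, and $D(\Phi_i)\le M'\|P_i\|$. This is impossible for large $i$.
\end{proof}

\section{Higher degrees}\label{SecHigher}

We use the bar complex with trivial real coefficients. A \emph{$k$-quasicocycle} is a $k$-cochain with bounded coboundary. Let $|g|$ denote the word length of $g$ with respect to $K\sqcup X$.

\begin{defn}
A $k$-quasicocycle $\varphi$ on $K$ is \emph{linearly $(G,X)$-controlled} if it is the restriction of a cochain $\alpha$ on $G$ such that
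\[|\dd\alpha(g_1,\dots,g_{k+1})|\le C_0(|g_1|+1)\]
for some constant $C_0$. If $K$ is normal, then $\varphi$ is \emph{$G$-quasi-invariant} if, modulo coboundaries, its conjugates under $G$ lie at uniformly bounded distance from $\varphi$.
\end{defn}

Both conditions are necessary for extendability. For $k=1$, the second is the quasi-invariance of \cite{Tao25}. For $k=1$ and finite $X$, the first is equivalent to linear control in the sense of Definition \ref{DefContr}. One direction follows by removing the letters of a word one at a time. For the other, take $\alpha(g)=\rho_1(1,g)$ off $K$ and use Lemma \ref{Paths}, whose proof does not need hyperbolicity.

\subsection{A criterion for being controlled}

\begin{lem}\label{FreeQuotient}
Let $G=K\rtimes Q$, where $Q$ is free of finite rank, and let $X$ consist of a basis of $Q$ and its inverses. For $k\ge2$, every $G$-quasi-invariant $k$-cocycle $\varphi$ on $K$ is linearly $(G,X)$-controlled.
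\end{lem}

\begin{proof}
We pass to homogeneous cochains. The $K$-invariant functions on the powers $G^{j+1}$ form a complex that computes $H^*(K,\R)$. The group $Q$ acts on this complex by translation, inducing the conjugation action on cohomology. Pulling back along a $K$-equivariant retraction $G\to K$ preserves supremum norms, and it turns $\varphi$ into a cocycle $\hat\varphi$ in this complex.

For each basis element $x$ of $Q$, quasi-invariance gives $x\hat\varphi-\hat\varphi=b_x+\dd\eta_x$ with $b_x$ bounded. Summing translates along paths in the Cayley tree of $Q$, we obtain equivariant families $b_{q,q'}$ and $\eta_{q,q'}$ such that
\[q'\hat\varphi-q\hat\varphi=b_{q,q'}+\dd\eta_{q,q'},\qquad\eta_{q,q'}+\eta_{q',q''}=\eta_{q,q''},\qquad\|b_{q,q'}\|_\infty\le C_0|q^{-1}q'|.\]
Write $q_i$ for the image of $g_i$ in $Q$, and define
\[\alpha(g_0,\dots,g_k):=(q_0\hat\varphi)(g_0,\dots,g_k)+\eta_{q_0,q_1}(g_1,\dots,g_k).\]
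This cochain is $G$-invariant and restricts to $\varphi$. At $(g_0,\dots,g_{k+1})$, the coboundaries of the two summands are
\[(q_1\hat\varphi-q_0\hat\varphi)(g_1,\dots,g_{k+1})\qquad\text{and}\qquad-\dd\eta_{q_0,q_1}(g_1,\dots,g_{k+1}).\]
So $\dd\alpha(g_0,\dots,g_{k+1})=b_{q_0,q_1}(g_1,\dots,g_{k+1})$, which has absolute value at most $C_0|g_0^{-1}g_1|$.
\end{proof}

\subsection{The examples}
Let $Y$ be a compact connected oriented aspherical $k$-manifold whose boundary is connected, aspherical, and $\pi_1$-injective. We require that $\partial Y$ has zero simplicial volume and that the double $DY$ has positive simplicial volume. For $k=2$, take a one-holed torus. For $k=3$, take the exterior of the figure-eight knot \cite{Som81}. For larger $k$, multiply one of these by closed surfaces of genus two. This preserves both requirements, because simplicial volume of closed manifolds is multiplicative up to dimensional constants \cite{Gro82}. By duality \cite{Gro82}, there is a bounded $k$-cocycle $\omega$ on $\pi_1(DY)$ with value $1$ on the fundamental class.

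\begin{proof}[Proof of Theorem \ref{HigherThm}]
Put $A=\pi_1(Y)$, $P=\pi_1(\partial Y)$, $Q=F_2$, and
\[G=A*_P(P\times Q)=K\rtimes Q.\]
Here $K$ is the amalgam of the groups $q^{-1}Aq$, $q\in Q$, along their common subgroup $P$. A classifying space for $K$ consists of copies $Y_q$ of $Y$ glued along their boundaries.

Let $y$ be a bar $k$-chain on $A$ representing the relative fundamental class, so that $z:=\partial y$ is a cycle on $P$. Let $y_q$ be the image of $y$ under $g\mapsto q^{-1}gq$. The cycles $y_q-y$, $q\ne1$, represent a basis of $H_k(K,\R)$. So each function $u:Q\to\R$ defines a class $[u]\in H^k(K,\R)$, with value $u(q)-u(1)$ on $y_q-y$. Let $h$ be a homogeneous quasimorphism on $Q$ that is not a homomorphism, and let $\varphi$ be a cocycle representing $[h]$.

\emph{Step 1: $\varphi$ is quasi-invariant and controlled.} Suppose that $u$ takes values in $\{0,1\}$. Send each $Y_q$ to one of the two halves of $DY$, according to the value of $u(q)$. The pullback of $\omega$ represents $\pm[u]$. By binary expansion, every $u:Q\to[0,1]$ gives a class with a representative of norm at most $\|\omega\|_\infty$.

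The conjugates of $[h]$ under $G$ are the classes $[h(\,\cdot\,p)]$, $p\in Q$. The function $h(\,\cdot\,p)-h$ is within $D(h)$ of a constant, so its class has a representative of norm at most $2D(h)\|\omega\|_\infty$. Thus $\varphi$ is $G$-quasi-invariant. It is linearly controlled by Lemma \ref{FreeQuotient}.

\emph{Step 2: $\varphi$ does not extend.} Suppose that $\Phi$ is an extension with $D:=\|\dd\Phi\|_\infty<\infty$, and let $\epsilon>0$. Adding a chain on $P$ to $y$ does not change $y_q-y$. As $\partial Y$ has zero simplicial volume, we may therefore assume that $\|z\|_1<\epsilon$. The standard chain homotopy
\[\Pi_q[g_1|\cdots|g_j]=\sum_{i=0}^j(-1)^i[g_1|\cdots|g_i|q|q^{-1}g_{i+1}q|\cdots|q^{-1}g_jq]\]
satisfies $y_q-y=\partial\Pi_qy+\Pi_qz$. Put $v(q):=\Phi(\Pi_qz)$. Then
\[|h(q)-v(q)|=|\dd\Phi(\Pi_qy)|\le(k+1)D\|y\|_1\]
for all $q\in Q$.

Since $Q$ commutes with $P$, the chain $\Pi_qz$ is the shuffle product $[q]\times z$, and
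\[\partial([q|q']\times z)=\big([q']-[qq']+[q]\big)\times z.\]
So $v$ is a quasimorphism of defect at most $\binom{k+1}2D\epsilon$. Its homogenization is $h$, and hence $D(h)\le4\binom{k+1}2D\epsilon$. As $\epsilon$ is arbitrary, $h$ is a homomorphism. This contradicts the choice of $h$.
\end{proof}

\end{document}
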